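\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Uniform openness of surface word maps\\ in the rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the product of $g\geq 2$ commutators, as a map
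$\GL(n,\K)^{2g}\to\SL(n,\K)$ over an algebraically closed field, is open for
the normalized rank metric, uniformly in $n$. The same holds for the product of
at least four squares, as a map to $\GL(n,\K)$. It follows that the fundamental
group of a closed surface of Euler characteristic at most $-2$ is strictly
stable in the rank metric: its approximate representations can be corrected
without changing the size of the matrices. For $g\geq 4$ the modulus of
openness is polynomial, and in no genus is it better than a square root.
\end{abstract}

\tableofcontents

\section{Introduction}
\stepcounter{subsection}

Let $\K$ be an algebraically closed field and let $r\geq 2$ be an integer.
Writing $[x,y]=xyx^{-1}y^{-1}$, we call
\begin{equation}\label{words}
w=[x_1,x_2]\cdots[x_{r-1},x_r]\quad(r \text{ even})\qquad\text{and}\qquad
w=x_1^2\cdots x_r^2
\end{equation}
the \emph{orientable} and the \emph{non-orientable surface word} in $r$
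letters. The group $\langle x_1,\dots,x_r\mid w\rangle$ is the fundamental
group of a closed surface of Euler characteristic $2-r$. An invertible matrix
$Z$ is \emph{admissible} for $w$ if $w$ is non-orientable or $\det Z=1$. For
matrices, and for tuples of matrices, we put
$$d(X,Y):=\rk(X-Y),\qquad d(A,A'):=\max_i d(A_i,A'_i).$$
On $\GL(n,\K)$ the function $d/n$ is the normalized rank metric, which
underlies the linear sofic groups of Arzhantseva--P\u aunescu \cite{AP}.

A finitely presented group is \emph{strictly stable in the rank metric} if for
every $\ep>0$ there is a $\delta>0$ such that, for all $n$, a tuple in
$\GL(n,\K)$ satisfying the relations up to distance $\delta n$ lies within
$\ep n$ of a tuple in $\GL(n,\K)$ satisfying them exactly. If the exact
solution may have a slightly different size, one speaks of \emph{flexible}
stability. This terminology follows Bachner \cite{Ba}.

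Our aim is to decide whether surface groups are strictly stable. For
permutations and for the Hilbert--Schmidt norm this question was raised by
Becker--Lubotzky \cite{BL}, and Lazarovich--Levit--Minsky \cite{LLM} proved
flexible stability in permutations by means of hyperbolic geometry. In the rank
metric, Elek--Grabowski \cite{EG} proved that almost commuting unitary or
self-adjoint matrices are close to commuting matrices.
Bauer--Blachar--Greenfeld \cite{BBG} developed the flexible theory for
algebras, proving stability for finite-dimensional algebras and its permanence
under free products. Bachner \cite{Ba} studied the different notion of uniform
stability, which he showed to fail for all groups mapping onto a non-abelian
free group. None of these results decides our question.

We will answer it by solving the equation $w(A)=Z$ for an arbitrary right hand
side.

\begin{theorem}\label{main}
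Let $w$ be a surface word in $r\geq 4$ letters. For every $\ep>0$ there is a
$\delta>0$, depending only on $r$ and $\ep$, with the following property. If
$A\in\GL(n,\K)^r$, and $Z\in\GL(n,\K)$ is admissible with
$d(w(A),Z)\leq\delta n$, then there is an $A'\in\GL(n,\K)^r$ such that
$$w(A')=Z\qquad\text{and}\qquad d(A,A')\leq\ep n.$$
\end{theorem}

For example, $Z=\zeta I$ with $\zeta^n=1$ gives the equation of the twisted
character varieties. The case $Z=I$ is the first statement below.

\begin{corollary}\label{stable}
The fundamental group of a closed surface of Euler characteristic at most $-2$
is strictly stable in the rank metric over $\K$. More generally, so is
$$\langle x_1,\dots,x_r,y_1,\dots,y_l\mid w(x)=h(y)\rangle$$
for every surface word $w$ in $r\geq 4$ letters and every word $h$.
\end{corollary}

The difficulty lies in keeping $n$ fixed. If we may add $k$ dimensions, then an
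error of rank $k$ can be removed by linear algebra at cost $O(k)$; see
Proposition~\ref{corner}. To stay in dimension $n$ we must first free some
dimensions, and the following consequence shows what this entails.

\begin{corollary}\label{summand}
Let $\Gamma$ be the fundamental group of a closed surface of Euler
characteristic at most $-2$. For every $\ep>0$ there is a $\delta>0$ such that
every representation $\Gamma\to\GL(n,\K)$ lies, on the generators, within
$\ep n$ of a representation with a trivial direct summand of dimension
$\lfloor\delta n\rfloor$.
\end{corollary}

In fixed dimension the cost is no longer linear in the error.

\begin{theorem}\label{modulus}
\begin{enumerate}
\item If $w$ is orientable and $r\geq 8$, or non-orientable and $r\geq 6$, then
for $\ep\leq 1$ we can take $\delta=c\,\ep^{C}$ in Theorem~\ref{main}, with
$c,C>0$ depending only on $r$.
\item For every surface word $w$ and every $n\geq 2$ there are $A$ and an
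admissible $Z$ with $d(w(A),Z)=1$ such that all solutions of $w(A')=Z$ satisfy
$d(A,A')\geq(\sqrt n-1)/r$. In particular, necessarily $C\geq 2$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} cuts the surface in two, so that the equation
reads $u(A)v(B)=Z$. A tuple either nearly preserves a small subspace or is a
dimension expander on small subspaces (cf.\ \cite{LZ}). Nearly invariant
subspaces supply the free dimensions we are looking for. They are used in this
way by Ioana \cite{Io} for amenable groups in permutations, and invariant
subspaces are so used in \cite{Ba}.

For expanders we start from the classical fact that the cokernel of the
derivative of a product of commutators is dual to the commutant of the tuple;
see Goldman \cite{Go} and Hausel--Rodriguez-Villegas
\cite[Theorem 2.2.5]{HRV}. When only perturbations with image in a small
subspace $W$ are allowed, the commutant is replaced by a space of partial
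homomorphisms defined on $W$. The central step, Lemma~\ref{partial}, constructs
a small $W$ on which there are very few of them. Each half of the surface then
reaches, up to a small error, a dense open set of values. We finish by
intersecting two dense open sets, as is usual in applications of Borel's
dominance theorem \cite{Bo}.

Our method needs two halves with at least two letters each, and it needs $\K$
to be algebraically closed. We prove nothing about openness for $r\leq 3$ or
over other fields.

Section~\ref{prelim} contains the elementary facts on the rank metric, surface
words and expansion. Section~\ref{invariant} treats tuples with invariant
subspaces and Section~\ref{deform} treats expanding tuples. The two are
combined in Section~\ref{open}, where all the statements above are proved.

\section{Preliminaries}\label{prelim}

\subsection{The rank metric}

Throughout, $V$ is a $\K$-vector space of dimension $n$, and constants implied
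by $O(\cdot)$ depend only on the number of letters. The metric $d$ on $\GL(V)$
is bi-invariant. Hence $d(f(A),f(A'))\leq l\,d(A,A')$ for a word $f$ of length
$l$. A surface word in $r$ letters has length $2r$.

Given a decomposition $V=V_0\oplus E$ we write endomorphisms as block matrices,
with $V_0$ first. The \emph{corner} $X^\circ$ of $X$ is its upper left block.
We have $d(X,X^\circ\oplus I)\leq 2\dim E$. If $X$ is invertible, then
$X^\circ$ is invertible exactly when $XV_0\cap E=0$. If $X$ preserves $E$, then
$X^\circ$ is the map induced on $V/E$, and $(XY)^\circ=X^\circ Y^\circ$ for all
$Y$. We will often use that finitely many subspaces of equal dimension have a
common complement.

\begin{lemma}\label{linear}
Let $X\in\GL(V)$.
\begin{enumerate}
\item If $F\subset V$ is a subspace and $\alpha:F\to V$ is injective, there is
an $X'\in\GL(V)$ with $X'|_F=\alpha$ and $\im(X'-X)=\im(\alpha-X|_F)$.
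\item If $E,E'\subset V$ have equal dimension, there is an $h\in\GL(V)$ with
$hE'=E$, $\im(h-I)\subset E+E'$ and $d(h,I)\leq\dim (E+E')/E$.
\item If $V=V_0\oplus E$, there is an $\bar X\in\GL(V_0)$ which agrees with $X$
on $V_0\cap X^{-1}V_0$. It satisfies $d(X,\bar X\oplus I)\leq 2\dim E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) let $X'=X$ on a common complement of $F$ and $X^{-1}\alpha(F)$. For (2)
apply (1) to $X=I$ and an isomorphism $E'\to E$ fixing $E\cap E'$. For (3)
extend the injection $X:V_0\cap X^{-1}V_0\to V_0$ to an automorphism of $V_0$,
and note that its domain has codimension at most $2\dim E$ in $V$.
\end{proof}

\subsection{Surface words}

A surface word is a product $w=f_1\cdots f_r$ of $r$ \emph{factors}. These are
$f_{2i-1}=x_{2i-1}$ and $f_{2i}=x_{2i}x_{2i-1}^{-1}x_{2i}^{-1}$ in the
orientable case, and $f_i=x_i^2$ in the non-orientable case.

\begin{lemma}\label{factors}
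\begin{enumerate}
\item For $A\in\GL(V)^r$ and $g_1,\dots,g_r\in\GL(V)$ there is a tuple $A'$
with $f_i(A')=g_if_i(A)g_i^{-1}$ for all $i$, in which each $A'_i$ has the form
$g_iA_ig_j^{-1}$.
\item Let $\tau\in\GL(E)$ be admissible and let $\Sigma\subset\K$ be finite.
There is a $\Lambda\in\GL(E)^r$ with $w(\Lambda)=\tau$ such that no
$f_i(\Lambda)$ has an eigenvalue in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) take $j=i-1$ if $w$ is orientable and $i$ is even, and $j=i$ otherwise.

For (2) we first find some solution of $w(\Lambda)=\tau$. By Shoda's theorem
\cite{Sh}, a matrix of determinant $1$ over an algebraically closed field is a
commutator. Any invertible $\tau$ is a product of two squares, because for
general $g$ both $g$ and $g^{-1}\tau$ are diagonalizable. Now multiply
$\Lambda_i$ by $\lambda^{e_i}$, where $(e_i)=(1,\dots,1)$ in the orientable
case and $(e_i)=(1,\dots,1,1-r)$ otherwise. This preserves $w(\Lambda)$ and
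multiplies every factor by a power of $\lambda$ with non-zero exponent. All but
finitely many $\lambda\in\K^\times$ will do.
\end{proof}

Put $\sigma=1$ if $w$ is orientable and $\sigma=-1$ if not.

\begin{lemma}\label{dual}
There is a basis $s_1,\dots,s_r$ of the free group on $x_1,\dots,x_r$ with the
following property. Let $A\in\GL(V)^r$ and $S_i=s_i(A)$. The tuples
$A'\in\GL(V)^r$ correspond bijectively to the tuples $Y$ of endomorphisms with
all $I+Y_i$ invertible, in such a way that
$$d(A_i,A_i')=\rk Y_i,\qquad w(A')=\Psi(Y)\,w(A).$$
Here $\Psi(Y)$ is the product, in a fixed order, of the $2r$ matrices
$$I+Y_i,\qquad S_i(I+Y_i)^{-\sigma}S_i^{-1}\qquad(1\leq i\leq r).$$
\end{lemma}

\begin{proof}
Let $p_i$ be the prefix of $w$ before the first occurrence of $x_i$. If the
second occurrence is $x_i$, let $q_i$ be the prefix before it. If it is
$x_i^{-1}$, let $q_i$ be the prefix ending with it. Put $s_i=q_ip_i^{-1}$ and
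$A_i'=p_i(A)^{-1}(I+Y_i)p_i(A)A_i$. The formula for $w(A')$ follows by moving
the letters $A_i^{\pm1}$ to the right.

In the non-orientable case $s_i=p_ix_ip_i^{-1}$. In the orientable case, for a
commutator $[a,b]$ preceded by the prefix $p$, the two words $s_i$ are the
conjugates of $b$ and $a^{-1}$ by $pab$. In both cases induction along $w$
shows that the $s_i$ generate the free group, so they form a basis.
\end{proof}

\subsection{Expanding tuples}

For $A\in\GL(V)^r$ and a subspace $U\subset V$ let
$$U^{(1)}:=U+\sum_iA_iU,\qquad U^{(a+1)}:=(U^{(a)})^{(1)},\qquad
\partial U=\partial_AU:=\dim U^{(1)}/U.$$

\begin{definition}
Let $0<\eta\leq 1$ and $N\leq n$. The tuple $A$ is \emph{$\eta$-expanding on
$[k,N]$} if $\partial U\geq\eta\dim U$ whenever $k\leq\dim U\leq N$.
\end{definition}

If $A$ is $\eta$-expanding on $[1,N]$, then for all $U$ and $a$
\begin{equation}\label{growth}
\dim U^{(a)}\geq\min\left(N,(1+\eta)^a\dim U\right).
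\end{equation}

\begin{lemma}\label{close}
For every subspace $E$ there is a tuple $A'$ preserving $E$ with
$d(A,A')\leq\partial E$ and $\im(A_i'-A_i)\subset E^{(1)}$.
\end{lemma}

\begin{proof}
Take $A_i'=h_iA_i$, where $h_i$ moves $A_iE$ to $E$ as in
Lemma~\ref{linear}(2).
\end{proof}

Let $S=s(A)$ be as in Lemma~\ref{dual}. Applying Lemma~\ref{close} to $S$ and
changing the basis back, we get a tuple $A'$ preserving $E$ with
$d(A,A')=O(\partial_SE)$. Hence $\partial_AE=O(\partial_SE)$. So if $A$ is
$\eta$-expanding on an interval, then $S$ is $c\eta$-expanding on it, with
$c>0$ depending only on $r$.

The next lemma extends expansion down to dimension $1$, and it allows us to
discard a few dimensions at the same time.

\begin{lemma}\label{compress}
Let $r\geq 2$ and let $A\in\GL(V)^r$ be $\eta$-expanding on $[k,N]$, where $k$
is a positive integer and $4rk\leq\eta N$. Let $V=V_0\oplus E_0$ with
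$\dim E_0\leq k$. There is an $\bar A\in\GL(V_0)^r$ which is $\eta/8$-expanding
on $[1,N/2]$ and satisfies $d(A,\bar A\oplus I)=O(k/\eta)$.
\end{lemma}

\begin{proof}
Among the subspaces with $k\leq\dim E\leq N$ choose one which minimizes
$\partial E-\frac\eta2\dim E$. Comparison with a subspace of dimension $k$
shows that the minimum is at most $rk$. By expansion,
$\dim E\leq 2rk/\eta\leq N/2$. Let $A'$ be given by Lemma~\ref{close}. If
$U\supset E$ and $\dim U/E\leq N/2$, then $U+\sum A_i'U$ and $U^{(1)}$ have the
same image in $V/E^{(1)}$. Therefore
$$\dim\Big(U+\sum A_i'U\Big)/E\;\geq\;\dim U/E+\partial U-\partial E
\;\geq\;\left(1+\tfrac\eta2\right)\dim U/E.$$
So the tuple $A''$ induced by $A'$ on $V/E$ is $\eta/2$-expanding on $[1,N/2]$.

After conjugating $A'$ by an element within distance $k$ of $I$ we may assume
that $E\supset E_0$. Put $E_1=E\cap V_0$ and write $V_0=V_1\oplus E_1$. We
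regard $A''$ as acting on $V_1\cong V/E$. Since $2\dim E\leq n$, there is an
injection $\iota:E_1\to V_1$. Choose $\lambda\neq0$ which is not an eigenvalue
of $A_1''$, and set
$$\bar A_1=\begin{pmatrix}A_1''&0\\0&\lambda\end{pmatrix},\qquad
\bar A_2=\begin{pmatrix}A_2''&\iota\\0&I\end{pmatrix},\qquad
\bar A_i=A_i''\oplus I\quad(i>2).$$
Then $d(A,\bar A\oplus I)=O(\dim E)$.

Let $U\subset V_0$ have dimension $e\leq N/2$, and put $e_1=\dim U\cap V_1$.
For the tuple $\bar A$ we have $\partial U\geq\dim(U^{(1)}\cap V_1)-e_1$. The
expansion of $A''$ gives $\partial U\geq\eta e_1/2$. The maps
$\bar A_1-\lambda$ and $\bar A_2-I$ send $U$ into $U^{(1)}\cap V_1$, and their
kernels meet in $0$. One of them therefore has rank at least $e/2$ on $U$, so
that $\partial U\geq e/2-e_1$. The two bounds together give
$\partial U\geq\eta e/8$.
\end{proof}

\section{Tuples with invariant subspaces}\label{invariant}

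\subsection{Products of conjugates}

Fix $V=V_0\oplus E$ and put $m=\dim E$. Let $\U_+$ and $\U_-$ be the groups of
matrices
$$n_+(P)=\begin{pmatrix}I&P\\0&I\end{pmatrix},\qquad
n_-(Q)=\begin{pmatrix}I&0\\Q&I\end{pmatrix}.$$
They are normalized by the invertible block diagonal matrices. We say that $T$
has \emph{length at most $l$} if it is a product of $l$ elements taken
alternately from $\U_+$ and $\U_-$, starting with either group. The next two
lemmas are block versions of the familiar use of Gauss decompositions to study
products of conjugacy classes (cf.\ \cite{So}).

Call $X=X'\oplus X''\in\GL(V_0)\times\GL(E)$ \emph{separated} if $X'$ and $X''$
have no common eigenvalue. In that case the maps $P\mapsto PX''-X'P$ and
$Q\mapsto QX'-X''Q$ are bijective. Consequently
\begin{equation}\label{sylvester}
\{hXh^{-1}\mid h\in\U_\pm\}=\U_\pm X.
\end{equation}

\begin{lemma}\label{conjugates}
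Let $X_1,\dots,X_l$ be separated and let $T$ have length at most $2l-1$. There
are $g_1,\dots,g_l\in\GL(V)$ with $d(g_i,I)\leq lm$ and
$$g_1X_1g_1^{-1}\cdots g_lX_lg_l^{-1}=TX_1\cdots X_l.$$
\end{lemma}

\begin{proof}
The case $l=1$ is \eqref{sylvester}. For $l>1$ write $T=tT't'$, where $t$ and
$t'$ lie in the same group $\U_\pm$ and $T'$ has length at most $2l-3$. Put
$X=X_1\cdots X_{l-1}$. By induction $T'X$ is a product of conjugates of
$X_1,\dots,X_{l-1}$. Multiplying the conjugating elements by $t$ we obtain
$tT'Xt^{-1}$. By \eqref{sylvester} there is a $g_l\in\U_\pm$ with
$g_lX_lg_l^{-1}=t(X^{-1}t'X)X_l$. The product of the two is $TXX_l$. Each $g_i$
is a product of at most $l$ elements of $\U_+\cup\U_-$, which gives the bound.
\end{proof}

\begin{lemma}\label{gauss}
Let $Z\in\GL(V)$ and $X\in\GL(V_0)$. If $d(Z^\circ,X)\leq m$, then
$Z=T(X\oplus\tau)$ with $\tau\in\GL(E)$ and $T$ of length at most $5$. If
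$d(Z^\circ,X)\leq 2m$, the same holds with length at most $7$.
\end{lemma}

\begin{proof}
Assume first that $Z^\circ$ is invertible, and put $R=Z^\circ X^{-1}$. If
$d(R,I)\leq m$, then $R=I+PQ$ for suitable $P,Q$, and this is the corner of
$T_0=n_+(P)n_-(Q)$.

If $d(R,I)\leq 2m$, choose $F\supset\ker(R-I)$ with $\codim F\leq m$ and
$\dim F/\ker(R-I)\leq m$. Lemma~\ref{linear}(1) gives an invertible
$R_1=I+P_1Q_1$ which agrees with $R$ on $F$, so that $d(R,R_1)\leq m$. The
corner of $T_0=n_+(P_1)n_-(Q_1)n_+(P_2)n_-(Q_2)$ is $R_1+(R_1P_2+P_1)Q_2$. This
equals $R$ for suitable $P_2,Q_2$.

An invertible matrix with invertible corner $C$ lies in
$\U_-(C\oplus\rho)\U_+$ for some $\rho\in\GL(E)$. Applying this to $T_0$ and to
$Z$, we find $Z\in\U_-T_0\,\U_+(X\oplus\tau)$ for some $\tau$. Thus $T$ has
length at most $4$, respectively $6$, and ends in $\U_+$.

Now let $Z^\circ$ be arbitrary. The top block row $(Z^\circ,Z')$ of $Z$ is
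surjective, and $\ker Z^\circ\cap\ker(Z^\circ-X)=0$. So we can choose
$Q:V_0\to E$ such that $Z'Q$ maps $\ker Z^\circ$ onto a complement of
$\im Z^\circ$, while $Q$ vanishes on a complement of $\ker Z^\circ$ containing
$\ker(Z^\circ-X)$. The corner $Z^\circ+Z'Q$ of $Zn_-(Q)$ is then invertible and
no farther from $X$ than $Z^\circ$ is. Applying the first case to $Zn_-(Q)$
increases the length by one.
\end{proof}

\subsection{Solving the equation from a corner}

\begin{proposition}\label{corner}
Let $V=V_0\oplus E$ with $\dim E=m$. Let $w$ be a surface word in $r$ letters,
$Z\in\GL(V)$ admissible and $\bar A\in\GL(V_0)^r$. Suppose that
$$r\geq 3\text{ and }d(w(\bar A),Z^\circ)\leq m,\qquad\text{or}\qquad
r\geq 4\text{ and }d(w(\bar A),Z^\circ)\leq 2m.$$
Then $Z=w(A')$ for some $A'$ with $d(A',\bar A\oplus I)=O(m)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{gauss} we have $Z=T(w(\bar A)\oplus\tau)$ with $T$ of length at
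most $2r-1$. Taking determinants shows that $\tau$ is admissible. By
Lemma~\ref{factors}(2) there is a $\Lambda$ with $w(\Lambda)=\tau$ for which
all $f_i(\bar A\oplus\Lambda)$ are separated. Now apply Lemma~\ref{conjugates}
and Lemma~\ref{factors}(1).
\end{proof}

An invariant subspace can be traded for a smaller one of any dimension.

\begin{lemma}\label{shrink}
Let $w$ be a surface word in $r\geq 2$ letters, let $A$ preserve $E$, and let
$0<m'\leq\dim E$. There is a tuple $A'$ preserving a subspace of dimension
$m'$, with $d(A,A')\leq\dim E$ and $d(w(A),w(A'))\leq 2$.
\end{lemma}

\begin{proof}
We first note a lifting property. Suppose that $C$ preserves a subspace $F$,
has determinant $1$ on $F$, and induces $w(\bar A)$ on the quotient. Then
$C=w(A')$ for a tuple $A'$ which preserves $F$ and induces $\bar A$. Indeed,
choose a complement of $F$, and choose $\Lambda$ with $w(\Lambda)=C|_F$ and
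$f_1(\bar A\oplus\Lambda)$ separated. Then $C\in\U_-w(\bar A\oplus\Lambda)$, so
by \eqref{sylvester} it suffices to conjugate the first factor by an element of
$\U_-$.

We may assume $m'<\dim E$. Triangularize $w(A)$ on $E$, and let $E'\subset E$
be the resulting invariant subspace of dimension $m'$. By changing two diagonal
entries we get a matrix $C$ with determinant $1$ on both $E'$ and $E/E'$.
Starting from the tuple induced by $A$ on $V/E$, lift first to $V/E'$ and then
to $V$. The result $A'$ has $w(A')=C$ and $\im(A_i'-A_i)\subset E$.
\end{proof}

\subsection{Cutting the surface in two}\label{cut}

In this subsection $r\geq 4$, and we write $w=uv$, where $u$ and $v$ are
surface words in disjoint sets of at least two letters each. We fix an
admissible $Z\in\GL(V)$. The \emph{defect} of a pair of tuples $(A,B)$ is
$d(u(A)v(B),Z)$, and a \emph{solution} is a pair of defect $0$.

\begin{proposition}\label{two}
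Suppose that $A$ and $B$ preserve subspaces $E_1$ and $E_2$ of the same
dimension $m$, and that the defect is at most $m$. Then there is a solution
within $O(m)$ of $(A,B)$.
\end{proposition}

\begin{proof}
Let $V_0$ be a common complement of $E_1$ and $E_2$, and let $\pi_i:V\to V_0$
be the projection along $E_i$. We have $\rk(\pi_1-\pi_2)\leq m$. Put
$\bar A=\pi_1A|_{V_0}$ and $\bar B=\pi_2B|_{V_0}$. With respect to
$V_0\oplus E_1$ the corner of $u(A)v(B)$ is $u(\bar A)\,\pi_1v(B)|_{V_0}$,
which is within $m$ of $u(\bar A)v(\bar B)$. Hence
$d(u(\bar A)v(\bar B),Z^\circ)\leq 2m$, and Proposition~\ref{corner} applies.
\end{proof}

When only $A$ has an invariant subspace, we need some information about the
action of $v(B)$ on it. Put $\ell=8r+8$.

\begin{proposition}\label{one}
Let $j$ be a positive integer such that $n/j$ is sufficiently large in terms of
$r$. Suppose that $A$ preserves a subspace $E$ of dimension $\ell j$, and that
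the map $V\to V/E$ induced by $u(A)v(B)-Z$ has rank at most $j$. Suppose also
that there are a subspace $L$, a matrix $D\in\GL(V)$ and a linear map
$\xi:V\to\K^j$ such that
\begin{enumerate}
\item $\dim L\leq\ell^2j$, and $D^iE\subset L$ for $0\leq i<\ell$;
\item $v(B)-D$ has rank at most $j$ on $L$;
\item $(\xi,\xi D,\dots,\xi D^{\ell-1})$ is injective on $E$.
\end{enumerate}
Then there is a solution within $O(j)$ of $(A,B)$.
\end{proposition}

\begin{proof}
We begin by setting aside $2j$ dimensions. The images of $L$ under $D$ and
under all words of length at most $2r$ in the $B_i^{\pm1}$ span a space of
dimension $O(j)$. Choose a subspace $V'$ of codimension $2j$ containing it, and
a common complement $E'$ of $V'$ and $ZV'$. Let $\bar Z\in\GL(V')$ be the
corner of $Z$ for $V=V'\oplus E'$. Let $\bar A,\bar B$ be the tuples in
$\GL(V')$ given by Lemma~\ref{linear}(3). Then $\bar A$ preserves $E$, and
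$v(\bar B)$ agrees with $v(B)$ on $L$. Since $A$, $B$ and $Z$ have moved by at
most $4j$,
\begin{equation}\label{modE}
\rk\big(u(\bar A)v(\bar B)-\bar Z:V'\to V'/E\big)\leq(8r+5)j.
\end{equation}

Next we replace $v(\bar B)$ by a conjugate of a separated matrix. By
Lemma~\ref{linear}(1) there is a $D_1\in\GL(V')$ with $D_1|_L=D|_L$ and
$d(D_1,v(\bar B))\leq j$. By (1) and (3) the map
$(\xi,\xi D_1,\dots,\xi D_1^{\ell-1}):V'\to(\K^j)^\ell$ is bijective on $E$.
Let $V_0$ be its kernel, so that $V'=V_0\oplus E$, and use it to identify $E$
with $(\K^j)^\ell$. Consider endomorphisms of $E$ of the form
$$\Delta(y_0,\dots,y_{\ell-1})=(y_1,\dots,y_{\ell-1},\ast).$$
For any such $\Delta$, the bottom block row of $D_1$ differs from $(0,\Delta)$
only in its last $j$ rows. In particular the corner of $D_1$ has corank at most
$j$, so it is within $j$ of some $D_0\in\GL(V_0)$.

Using direct sums of companion matrices we can give $\Delta$ any eigenvalues we
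like. We choose them so that $D_0\oplus\Delta$ is separated and has the same
determinant as $\bar Z$. Keeping the upper right block of $D_1$, we obtain
$$D_2=\begin{pmatrix}D_0&\ast\\0&\Delta\end{pmatrix},\qquad
d(D_2,v(\bar B))\leq 3j.$$
By \eqref{sylvester}, $D_2$ is conjugate to $D_0\oplus\Delta$ under $\U_+$.

Let $A_0$ be the tuple induced by $\bar A$ on $V_0\cong V'/E$. By \eqref{modE},
the corner of $\bar Z$ for $V'=V_0\oplus E$ is within $(8r+8)j=\dim E$ of
$u(A_0)D_0$. Lemma~\ref{gauss} gives $\bar Z=T(u(A_0)D_0\oplus\tau)$ with $T$
of length at most $5$. As $\det(\tau\Delta^{-1})=\det u(A_0)^{-1}$, the matrix
$\tau\Delta^{-1}$ is admissible for $u$. Choose $\Lambda$ with
$u(\Lambda)=\tau\Delta^{-1}$ such that the factors of $u(A_0\oplus\Lambda)$ are
separated. Together with $D_0\oplus\Delta$ these are at least three separated
matrices. Lemmas~\ref{conjugates} and \ref{factors}(1) now provide $A'$ and
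$g$, within $O(j)$ of $\bar A$ and $I$, such that
$$u(A')\,gD_2g^{-1}=\bar Z.$$
Therefore $d(u(A')v(g\bar Bg^{-1}),\bar Z)\leq 3j\leq 2\dim E'$. We conclude by
Proposition~\ref{corner}, applied to $V=V'\oplus E'$.
\end{proof}

\section{Deformations of expanding tuples}\label{deform}

In this section $\eta,\theta,\nu,\ep\in(0,1]$ are parameters, and $\kappa>0$ is
sufficiently small in terms of them and of $r$. We consider a tuple which is
$\eta$-expanding on $[1,N]$, subspaces $P,L\subset V$, and a real number $p$
with
\begin{equation}\label{sizes}
\dim P\leq p,\qquad \dim L\leq\frac N\nu,\qquad
\frac{n}{\kappa N}\leq p\leq\kappa N.
\end{equation}
It will be essential that $\kappa$ does not depend on $N/n$. The proofs show
that for fixed $r,\eta,\theta$ we can take $\kappa=c(\ep\nu)^C$.

\subsection{Partial homomorphisms}

Let $S\in\GL(V)^r$ and $\sigma=\pm1$. A \emph{partial homomorphism} on a
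subspace $W\subset V$ is a linear map $\phi:W\to V$ such that
$$\phi(S_iy)=\sigma S_i\phi(y)\qquad\text{whenever }y\in W\text{ and }S_iy\in W.$$

\begin{lemma}\label{partial}
Let $S$ be $\eta$-expanding on $[1,N]$ and assume \eqref{sizes}. There are
subspaces $P'\subset P\subset W\subset V$ and $V'\subset V$ with
$$\dim W\leq\ep n,\qquad \dim P'+\codim V'\leq\theta p,$$
such that $0$ is the only partial homomorphism $\phi$ on $W$ with $\phi(P')=0$
and $\phi(P)\subset L\cap V'$.
\end{lemma}

\begin{proof}
Put $\gamma=\ep\theta/(100(r+1))$, and let $a$ be the least integer with
$(1+\eta)^a>16/(\eta\theta\nu\gamma)$. Put
$$b=\left\lfloor\frac{\theta pN}{8n}\right\rfloor,\qquad
t=\lceil\gamma N\rceil,\qquad J=\left\lfloor\frac{2p}{\nu}\right\rfloor+1.$$
By \eqref{sizes} we have $pN/n\geq1/\kappa$ and $N\geq1/\kappa^2$. So for small
$\kappa$ we have $b\geq\theta pN/(16n)$, $t\leq 2\gamma N$ and $J\leq 3p/\nu$.
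Write $P=P_1\oplus\dots\oplus P_q$ with $\dim P_i\leq b$ and $q\leq p/b+1$.
Then
\begin{equation}\label{blocks}
qb\leq 2p,\qquad qt\leq 34\gamma n/\theta.
\end{equation}
We call $\phi\in\Hom(P,L)$ \emph{large on $P_i$} if
$\rk\phi|_{P_i}\geq\theta b/8$.

Let $M=\K\langle z_1,\dots,z_r\rangle\otimes P$ be the free module on $P$ over
the free associative algebra. For a subspace $T\subset M$ put
$T^{(1)}=T+\sum z_iT$, and define $T^{(a)}$ by iteration. Let $\pi:M\to V$ be
the module map extending the inclusion of $P$, where $z_i$ acts on $V$ as
$S_i$. For $\phi\in\Hom(P,L)$ let $\tilde\phi:M\to V$ be the module map
extending $\phi$, where now $z_i$ acts as $\sigma S_i$. Note that
$\tilde\phi(T^{(1)})=\tilde\phi(T)^{(1)}$.

\medskip
\noindent\emph{Step 1: subspaces on which all large maps have large rank.}
Fix $i$. Starting from $T=P_i^{(a)}\subset M$, we adjoin to $T$ a vector of
$T^{(1)}$, and we do this $t$ times. Call the result $T_i$. We specify each new
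vector as a linear combination of a spanning list of $T^{(1)}$, namely a basis
of $P_i^{(a)}$, the vectors adjoined so far, and the images of all these under
$z_1,\dots,z_r$. The coefficients form an affine space. We claim that for
general coefficients
\begin{equation}\label{half}
\dim\tilde\phi(T_i)\geq t/2\qquad\text{for every $\phi\in\Hom(P,L)$ which is
large on $P_i$.}
\end{equation}

Fix such a $\phi$, and consider coefficients for which \eqref{half} fails. Then
in at least $t/2$ of the steps the space $U=\tilde\phi(T)$ does not grow. At
every step $\dim U<t/2\leq N$, so $\dim U\geq(1+\eta)^a\theta b/8$ by
\eqref{growth}. Given the earlier coefficients, failure to grow is a linear
condition of codimension $\partial U\geq\eta\dim U$ on the coefficients of the
current step. Hence the coefficients which are bad for $\phi$ form a
constructible set of codimension at least
$$\frac t2\cdot\frac{\eta(1+\eta)^a\theta b}{8}>\frac{bN}{\nu}
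\geq\dim\Hom(P_i,L).$$
This set depends only on $\phi|_{P_i}$, and the bad pairs of a restriction and
a choice of coefficients form a constructible set. Its projection to the space
of coefficients is therefore not dense, which proves the claim.

We fix such $T_i$ for all $i$. Since $(1+\eta)^a\geq2/\gamma$, \eqref{growth}
and \eqref{half} give
\begin{equation}\label{full}
\dim\tilde\phi(T_i^{(a)})\geq N\qquad\text{if $\phi$ is large on $P_i$.}
\end{equation}

\medskip
\noindent\emph{Step 2: a few general relations.}
Put $M_0=\sum_iT_i$ and $\mathcal I=M_0^{(a)}\cap\ker\pi$. Choose general
elements $\rho_1,\dots,\rho_J\in\mathcal I$. If
$\dim\tilde\phi(\mathcal I)\geq N/2$, then the vanishing of all
$\tilde\phi(\rho_l)$ is a linear condition on $(\rho_1,\dots,\rho_J)$ of
codimension at least $JN/2>\dim\Hom(P,L)$. As in Step 1 we conclude that for
all $\phi\in\Hom(P,L)$
\begin{equation}\label{sample}
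\tilde\phi(\rho_1)=\dots=\tilde\phi(\rho_J)=0\quad\Longrightarrow\quad
\dim\tilde\phi(\mathcal I)<N/2.
\end{equation}

\medskip
\noindent\emph{Step 3: the space $W$.}
Write $\rho_l=\rho_{l,0}+\sum_iz_i\rho_{l,i}$ with all
$\rho_{l,i}\in M_0^{(a-1)}$. Decompose these vectors in the same way, and
continue until $M_0$ is reached. This involves at most $(r+1)^{a+1}$ vectors
for each $l$. Let $\tilde W$ be the span of $M_0$ and all these vectors, and
put $W=\pi(\tilde W^{(1)})$. By \eqref{blocks} and $p\leq\kappa n$, for small
$\kappa$
$$\dim W\leq(r+1)\left((r+1)^ap+qt+(r+1)^{a+1}J\right)\leq\ep n.$$

Let $H$ be the vector space of partial homomorphisms $\phi$ on $W$ with
$\phi(P)\subset L$. For $\phi\in H$ we write $\tilde\phi$ for the extension of
$\phi|_P$. If $\phi\pi=\tilde\phi$ holds on a subspace $T\subset\tilde W$, then
it holds on $T^{(1)}$. Now $\tilde W$ is obtained from $P$ by repeatedly
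adjoining to a subspace $T$ a vector of $T^{(1)}$. Hence $\phi\pi=\tilde\phi$
on $\tilde W^{(1)}$. In particular $\phi$ is determined by $\phi|_P$. Moreover
$\tilde\phi(\rho_l)=0$ for all $l$, so $\dim\tilde\phi(\mathcal I)<N/2$ by
\eqref{sample}.

\medskip
\noindent\emph{Step 4: the spaces $P'$ and $V'$.}
Choose a sequence of maps $\phi_1,\dots,\phi_e\in H$ and of indices
$i_1,\dots,i_e$, of maximal length, such that $\phi_l$ is large on $P_{i_l}$
and vanishes on $P_{i_1},\dots,P_{i_{l-1}}$. Consider
$$\Phi=(\tilde\phi_1,\dots,\tilde\phi_e):M_0^{(a)}\to V^e.$$
The space $T_{i_l}^{(a)}$ lies in the submodule generated by $P_{i_l}$, so it
is killed by $\tilde\phi_{l+1},\dots,\tilde\phi_e$. Thus $\Phi$ is block
triangular, and \eqref{full} gives $\rk\Phi\geq eN$. On the other hand
$\mathcal I$ has codimension at most $n$ in $M_0^{(a)}$, so
$\rk\Phi\leq n+eN/2$. Therefore $e\leq 2n/N$, and
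$P_0=P_{i_1}+\dots+P_{i_e}$ has dimension at most $\theta p/4$.

Let $H_0\subset\Hom(P,V)$ consist of the restrictions of those elements of $H$
which vanish on $P_0$. By maximality they are not large on any $P_i$. So they
have rank at most $q\theta b/8\leq\theta p/4$. We finish with an argument of
Flanders \cite{Fl}. Take $\phi_0\in H_0$ of maximal rank. Every $\phi\in H_0$
maps $\ker\phi_0$ into $\im\phi_0$, since otherwise $\phi_0+\lambda\phi$ would
have larger rank for general $\lambda$. Let $P'$ be the sum of $P_0$ and a
complement of $\ker\phi_0$ in $P$, and let $V'$ be a complement of $\im\phi_0$
in $V$. Then $\dim P'+\codim V'\leq 3\theta p/4$.

If $\phi\in H$ kills $P'$ and maps $P$ into $V'$, then it maps $\ker\phi_0$
into $V'\cap\im\phi_0=0$. So $\phi|_P=0$, and hence $\phi=0$.
\end{proof}

\subsection{The derivative of the word map}

\begin{proposition}\label{dense}
Let $w$ be a surface word in $r\geq2$ letters. Let $A$ be $\eta$-expanding on
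$[1,N]$ and assume \eqref{sizes}. There is a non-empty Zariski open set
$\Omega\subset w(A)+\Hom(V,P)$ such that for every $D\in\Omega$ there is a
tuple $A'$ with
$$d(A,A')\leq\ep n,\qquad w(A')\in w(A)+\Hom(V,P),\qquad
\rk\,(w(A')-D)|_L\leq\theta p.$$
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{dual}. By the remark after Lemma~\ref{close},
the tuple $S=s(A)$ is $c\eta$-expanding on $[1,N]$. Apply Lemma~\ref{partial}
to $S$, with $L'=w(A)L$ in place of $L$. Put $W_i=W\cap S_i^{-1}W$.

If $Y_i\in\Hom(V,W_i)$ for all $i$, then each of the $2r$ factors of $\Psi(Y)$
acts trivially on $V/W$. So $Y\mapsto\Psi(Y)-I$ is a morphism from a Zariski
neighbourhood of $0$ in $\bigoplus_i\Hom(V,W_i)$ to $\Hom(V,W)$. Its derivative
at $0$ is
$$Y\mapsto\sum_i\left(Y_i-\sigma S_iY_iS_i^{-1}\right).$$
The trace identifies the dual of $\Hom(V,W)$ with $\Hom(W,V)$. A map
$\phi:W\to V$ annihilates the image of the derivative if and only if
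$$\tr\left((\phi-\sigma S_i^{-1}\phi S_i)Y_i\right)=0\qquad
\text{for all $i$ and all }Y_i\in\Hom(V,W_i).$$
This says precisely that $\phi$ is a partial homomorphism. Now let
$$R=\Hom(V,P')+\Hom(V/V',P)+\Hom(V/L',P)\subset\Hom(V,P).$$
A map $\phi$ annihilates $R$ if and only if $\phi(P')=0$ and
$\phi(P)\subset V'\cap L'$. By Lemma~\ref{partial} the induced morphism to
$\Hom(V,W)/R$ has surjective derivative at $0$. It is therefore smooth at $0$,
and as $\K$ is algebraically closed, its image contains a Zariski open
neighbourhood of $0$.

Let $\Omega_0$ be the preimage of this neighbourhood in $\Hom(V,P)$. It is open
and contains $0$. For $X\in\Omega_0$ there is a $Y$ with $\Psi(Y)\in I+X+R$.
The corresponding tuple $A'$ satisfies $d(A,A')\leq\dim W$ and
$w(A')\in(I+X+R)w(A)$. Every element of $R$ has rank at most $\theta p$ on
$L'$. So $\Omega=(I+\Omega_0)w(A)$ has the required property.
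\end{proof}

\section{Uniform openness}\label{open}

\subsection{Proof of the main theorem}\label{proofmain}

We now prove Theorem~\ref{main}.

\begin{proof}
Write $w=uv$ as in \S\ref{cut}, and let $(A,B)$ have defect at most $\delta n$.
We may assume $\ep\leq1/2$, and it is enough to find a solution within
$O(\ep n)$. We choose positive numbers $\eta_1$, $\delta_1$ and $\delta$ in
this order, each sufficiently small in terms of $r$, $\ep$ and the preceding
ones. We may assume that the defect is not zero, so that $n\geq1/\delta$. Put
$k=\lceil\delta_1n\rceil$.

\medskip
\noindent\emph{Case 1: both $A$ and $B$ are $\eta_1$-expanding on $[k,\ep n]$.}
Choose $V=V_0\oplus E_0$ with $\dim E_0=k$ and $Z^\circ$ invertible.
Lemma~\ref{compress} gives tuples $\bar A,\bar B$ in $\GL(V_0)$, within
$O(k/\eta_1)$ of $A,B$, which are $\eta_1/8$-expanding on $[1,\ep n/2]$. Put
$$C_1=u(\bar A),\qquad C_2=v(\bar B),\qquad P=\im(Z^\circ-C_1C_2).$$
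Then $\dim P\leq p:=c_1k/\eta_1$, where $c_1\geq 1$ depends only on $r$.

We apply Proposition~\ref{dense} on the space $V_0$, once to $u,\bar A,P$ and
once to $v,\bar B,C_1^{-1}P$. In both cases we take
$$\eta=\eta_1/8,\qquad\theta=\eta_1/c_1,\qquad\nu=\ep/2,\qquad N=\ep n/2,\qquad
L=V_0.$$
The upper bound on $p$ in \eqref{sizes} holds when $\delta_1$ is small, and the
lower bound holds when $\delta$ is small. We obtain dense open subsets
$$\Omega_1\subset C_1+\Hom(V_0,P),\qquad
\Omega_2\subset C_2+\Hom(V_0,C_1^{-1}P).$$

The relation $D_1D_2=Z^\circ$ defines an isomorphism between the sets of
invertible elements of these two affine spaces. Indeed, if $D_2$ lies in the
second space, then $D_1-C_1=(Z^\circ-C_1D_2)D_2^{-1}$ has image in $P$. If
$D_1$ lies in the first, then $D_2-C_2=D_1^{-1}(Z^\circ-D_1C_2)$ has image in
$D_1^{-1}P=C_1^{-1}P$. By irreducibility there are $D_1\in\Omega_1$ and
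$D_2\in\Omega_2$ with $D_1D_2=Z^\circ$. The corresponding tuples $A',B'$ are
within $\ep n$ of $\bar A,\bar B$, and
$$d(u(A')v(B'),Z^\circ)\leq2\theta p=2k.$$
Proposition~\ref{corner} finishes this case.

\medskip
\noindent\emph{Case 2: one of the two tuples has a subspace $E$ with
$k\leq m:=\dim E\leq\ep n$ and $\partial E<\eta_1m$.}
By Lemma~\ref{close} we change that tuple by at most $\eta_1m$ so that it
preserves $E$. We may assume that it is $A$. For the equation can be rewritten
as $v(B)^{-1}u(A)^{-1}=Z^{-1}$, and the inverse of a surface word is the same
word evaluated on the reversed tuple, with entries inverted in the
non-orientable case. These operations preserve distances and invariant
subspaces.

Put $m_0=\lceil6r\eta_1m\rceil$. For small $\delta$ we have
$\delta n+2\leq r\eta_1k$. Hence $m_0=O(\eta_1m)$, and the defect is now at
most
\begin{equation}\label{defect}
\delta n+2r\eta_1m\leq3r\eta_1m-2\leq m_0/2-2.
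\end{equation}
Let $\eta_0=1/(4r)$.

Suppose first that $B$ is not $\eta_0$-expanding on $[m_0,m]$. By
Lemma~\ref{close} we can make $B$ preserve a subspace of some dimension
$m'\in[m_0,m]$, adding at most $m'/2$ to the defect. By Lemma~\ref{shrink} we
can make $A$ preserve a subspace of the same dimension, adding at most $2$. The
defect is then at most $m'$, and Proposition~\ref{two} gives a solution within
$O(m)$.

Suppose now that $B$ is $\eta_0$-expanding on $[m_0,m]$. By
Lemma~\ref{compress} with $E_0=0$, after changing $B$ by $O(m_0)$ we may assume
that it is $\eta_0/8$-expanding on $[1,m/2]$. The defect is then at most $j-2$,
where $j=c_2m_0$ and $c_2$ is a positive integer depending only on $r$. Since
$j=O(\eta_1m)$, we can make $j/m$ as small as we wish by the choice of
$\eta_1$. By Lemma~\ref{shrink}, after changing $A$ by at most $m$, we may
assume that $A$ preserves a subspace of dimension $\ell j$, again called $E$,
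and that the defect is at most $j$.

Put $C=v(B)$ and $L=E+CE+\dots+C^{\ell-1}E$. We apply Proposition~\ref{dense}
to $v$ and $B$, with
$$\eta=\eta_0/8,\qquad\theta=1/\ell,\qquad\nu=1,\qquad N=m/2,\qquad P=E,\qquad
p=\ell j.$$
Here $\kappa$ depends only on $r$ and $\ep$. So $\dim L\leq\ell^2j\leq N$ and
$p\leq\kappa N$ hold when $\eta_1$ is small. When $\delta$ is small we also
have $n/(\kappa N)\leq2/(\kappa\delta_1)\leq\eta_1\delta_1n\leq p$. We obtain a
dense open set $\Omega\subset C+\Hom(V,E)$.

Choose $Y_0\in\Hom(V,E)$ acting as the shift on $E\cong(\K^j)^\ell$, and
$\xi:V\to\K^j$ such that $(\xi Y_0^i)_{0\leq i<\ell}$ is bijective on $E$. For
$D=C+\lambda Y_0$, the determinant of $(\xi D^i|_E)_{0\leq i<\ell}$ is a
polynomial in $\lambda$. Its coefficient in degree $j\ell(\ell-1)/2$ is the
determinant of $(\xi Y_0^i|_E)_{0\leq i<\ell}$, which is not zero. So condition
(3) of Proposition~\ref{one} defines a non-empty open subset of $C+\Hom(V,E)$.
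Take an invertible $D\in\Omega$ in this subset. Condition (1) holds because
$D^iE\subset E+CE+\dots+C^iE$.

Proposition~\ref{dense} gives a tuple $B'$ within $\ep n$ of $B$ which
satisfies condition (2) and has $\im(v(B')-C)\subset E$. As $u(A)$ preserves
$E$, the maps $u(A)v(B')$ and $u(A)C$ agree modulo $E$. Thus
Proposition~\ref{one} applies to $(A,B')$ and provides a solution.
\end{proof}

\subsection{The modulus of openness}

We turn to Theorem~\ref{modulus}.

\begin{proof}
(1) Under these hypotheses we can choose $u$ and $v$ with at least three
letters each. We follow \S\ref{proofmain} with the fixed value
$\eta_1=1/(3r)$. In Case~2 the defect is at most $m$ by \eqref{defect}. So we
can finish at once, by applying Proposition~\ref{corner} to the word $u$, the
tuple induced by $A$ on $V/E$, and the target $Zv(B)^{-1}$.

In Case~1 the parameters $\eta$ and $\theta$ now depend only on $r$, so
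$\kappa$ is bounded below by a constant times a power of $\ep$. All the
remaining conditions are met by $\delta_1=c\kappa\ep$ and
$\delta=c\kappa\ep\delta_1$, where $c>0$ is small in terms of $r$.

(2) Fix a non-zero vector $y$ and a non-zero linear form $\xi$ with
$\xi(y)=0$, and let $h=I+y\otimes\xi$. Take $A$ general, so that $S=s(A)$ is
general as well, and put $Z=h\,w(A)$. By Lemma~\ref{dual}, a solution $A'$
gives $h^{-1}\Psi(Y)=I$. Put $\mu=\sum\rk Y_i\leq r\,d(A,A')$.

Scott's inequality \cite{Sc} states that if $g_1\cdots g_l=I$ in $\GL(V)$, then
$$\dim\sum_i\im(g_i-I)+\codim\bigcap_i\ker(g_i-I)\leq\sum_i\rk(g_i-I).$$
For the $2r+1$ factors of $h^{-1}\Psi(Y)$ the right hand side is $2\mu+1$. So
one of the two terms on the left is at most $\mu$. They are exchanged by
transposition, and it is enough to treat the first.

We then have a subspace $W$ of dimension $e\leq\mu$ which contains $y$, the
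spaces $W_i=\im Y_i$, and the spaces $S_iW_i$. For given dimensions, the data
$(W,W_1,\dots,W_r)$ depend on at most $(e-1)(n-e)+\mu^2$ parameters. Each
choice imposes $\mu(n-e)$ independent linear conditions on $S$. Since $S$ is
general, we must have
$$0\geq(\mu-e+1)(n-e)-\mu^2\geq n-\mu-\mu^2.$$
Hence $\mu\geq\sqrt n-1$.
\end{proof}

\subsection{Stability of groups}

It remains to deduce the two corollaries of the introduction.

\begin{proof}[Proof of Corollary~\ref{stable}]
The first statement is Theorem~\ref{main} with $Z=I$. For the second, let
$d(w(A),h(B))$ be non-zero and at most $\delta n$, so that $n\geq 1/\delta$. If
$\det h(B)\neq1$, then some letter has non-zero exponent sum in $h$.
Multiplying the corresponding matrix by $\mathrm{diag}(\lambda,1,\dots,1)$ for
a suitable $\lambda$, we can arrange that $\det h(B)=1$. This changes $h(B)$ by
a rank at most the length of $h$. Now apply Theorem~\ref{main} with $Z=h(B)$.
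\end{proof}

\begin{proof}[Proof of Corollary~\ref{summand}]
Let $w(A)=I$, and write $V=V_0\oplus E$ with $\dim E=\lfloor\delta n\rfloor$.
Lemma~\ref{linear}(3) gives $\bar A\in\GL(V_0)^r$ with
$d(A,\bar A\oplus I)\leq2\delta n$. Hence $d(w(\bar A),I)\leq4r\delta n$. For
small $\delta$, Theorem~\ref{main} on the space $V_0$ gives a solution $A'$ of
$w(A')=I$ within $\ep n/2$ of $\bar A$. The tuple $A'\oplus I$ defines the
required representation.
\end{proof}

\end{document}
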